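# Optimally Weighted Spectral Clustering for Sparse Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real networks are typically sparse and have uneven degrees. Spectral clustering copes with this by weighting each vertex by a function of its degree $k$, most often $1/(k+\tau)$. Which function is best has been an open question, even within this one-parameter family. We answer it for the degree-corrected stochastic block model with bounded average degree, measuring an isolated eigenvector by its squared correlation with the planted communities. For a community component whose correlation across an edge is $\theta\in(0,1)$, the optimal weights converge to $1/(k+\theta^{-2}-1)$. They depend on the strength of the component but not on the degree distribution. The optimal performance is an explicit functional of the effective conductance of a Galton–Watson tree, and no bounded symmetric matrix built from local neighborhoods does better. In particular, a regularization proposed on heuristic grounds by Dall'Amico, Couillet and Tremblay is optimal among all degree weightings.

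**Key words.** spectral clustering, sparse networks, regularized Laplacian, optimal weighting

**AMS subject classifications.** 62H30, 05C80, 60B20

## 1 Introduction

Spectral clustering reads the communities of a network from a few eigenvectors of a matrix built from its edges. When the network is *sparse*, the adjacency matrix is a poor choice, since its leading eigenvectors concentrate near the vertices of largest degree. The usual remedy is to give those vertices less weight. Dividing by the degree overcorrects, and moves the eigenvectors to the least connected parts of the network. Practitioners therefore use something in between, which leaves a basic question: *which function of the degree gives the most accurate eigenvectors?*

This paper determines that function and the accuracy it achieves.

### 1.1 Sparse networks with heterogeneous degrees

In many social, biological and information networks, a typical vertex has few neighbors however large the network is. Degrees then vary both because vertices differ in popularity and by chance. The degree-corrected stochastic block model [13] captures both effects. With bounded average degree, consistent recovery of its communities is impossible. The performance of a method is thus a constant, and the choice of weights changes that constant.

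### 1.2 Weighted spectral clustering

Let $A$ be the adjacency matrix and $D$ the diagonal matrix of degrees. Given weights $w(1),w(2),\ldots\ge0$, weighted spectral clustering uses the eigenvectors of
$$WA,\qquad W=\operatorname{diag}\big(w(\deg u)\big).$$
Common choices are the following.

- **Trimmed weights** ($w(k)=1$ up to a cutoff and $0$ beyond it) discard the hubs along with the information they carry.
- **Inverse degree weights** ($w(k)=1/k$) give the random walk matrix. The noise variance in a row of $A$ is proportional to its expected degree, so these play the role of inverse noise variance weights.
- **Regularized weights** ($w(k)=1/(k+\tau)$) interpolate between uniform and inverse degree weights. The default for $\tau$ is the average degree [19].

### 1.3 Contribution of this paper

We find the *optimal weights* for the sparse degree-corrected block model. For a component with edge correlation $\theta$, they converge to
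$$w(k)=\frac1k\cdot\frac{1}{1+(\theta^{-2}-1)/k}.$$
These are inverse degree weights multiplied by a factor that depends on the signal strength. The optimization runs over all weights with $kw(k)$ bounded, including weights tuned with knowledge of the true communities. We also give the optimal performance and show that no other weights approach it. The same performance bounds a much larger class of spectral methods.

### 1.4 Related works

The idea behind this paper comes from Hong, Yang, Fessler and Balzano [11], who study PCA with heteroscedastic samples. They treat the weights as the variable, control the eigenvector uniformly in the weights as the dimension grows, and then optimize the limit. They find that inverse noise variance weights need a signal-dependent correction. We follow this program for networks. Their dense random matrix tools do not apply at bounded degree, so the proofs here are different.

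Regularization was introduced in [2, 5] and analyzed in [12, 15, 19]. Those error bounds hold up to unspecified constants or for growing degrees, so they do not identify a best $\tau$. Weights given by powers of the degree are compared in [1, 18] for denser graphs.

The closest work is by Dall'Amico, Couillet and Tremblay [7, 8]. They proposed $\tau=\theta^{-2}-1$, arguing heuristically that it removes the influence of the degrees on the eigenvector. In their simulations it beats every fixed $\tau$ that they tried. To our knowledge, its optimality had not been proved, even among regularized weights.

A second line of work concerns the Kesten–Stigum threshold for nonzero correlation. The non-backtracking matrix reaches it [4, 10]. The Bethe Hessian [20] was shown to give nonzero correlation at large degree by Stephan and Zhu [21], and down to the threshold at every degree by Dong and McKenzie [9]. The latter construct approximate eigenvectors from the labels and the Green's function of the limiting tree, as we also do. These results do not optimize the correlation. They also control the uninformative eigenvalues through the non-backtracking spectral radius, which does not reach the small values of $\tau$ that turn out to be optimal.

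We borrow several other ideas. Linear estimation on trees was linked to effective conductance by Evans, Kenyon, Peres and Schulman [22], and McKenzie [17] uses conductances to study the Bethe Hessian. Appendix A uses a Bessel kernel familiar from the Anderson model on trees [14] and a monotone coupling bound on spectral gaps [6]. Appendix B resamples the boundary of a ball, in the spirit of [3].

### 1.5 Organization of the paper

Section 2 states the main result, and Section 3 compares it with other spectral methods. Section 4 gives the proof, with two lemmas deferred to the appendices. Section 5 treats an unknown signal strength. Readers interested in using the weights need only Sections 2, 3 and 5.

## 2 Main result: optimal weights and performance

**Setting.** The following assumptions hold throughout.

(a) Each vertex $u\in[n]$ has a deterministic label $\sigma_u\in[q]$ and a mark $\alpha_u$ in a fixed compact subset of $(0,\infty)$. Edges are independent, and $\{u,u'\}$ is present with probability $\alpha_u\alpha_{u'}\Omega_{\sigma_u\sigma_{u'}}/n$. The matrix $\Omega$ is fixed and symmetric, with positive entries.

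(b) As $n\to\infty$, the empirical law of $(\sigma_u,\alpha_u)$ converges to $\pi\otimes\nu$, where all $\pi_s>0$ and $\nu$ has mean one. The communities have a common average degree, that is, $\sum_{s'}\Omega_{ss'}\pi_{s'}=\bar d$ for all $s$.

Put $d=\bar d\int\alpha^2\,d\nu$. The Markov matrix $P_{ss'}=\Omega_{ss'}\pi_{s'}/\bar d$ has eigenvalues $1=\theta_1>\theta_2\ge\dots\ge\theta_q$, with eigenfunctions $\xi_j$ orthonormal in $L^2(\pi)$. We also write $\xi_j$ for the vector $(\xi_j(\sigma_u))_u$.

Fix a component $i$ with $\theta:=\theta_i\in(0,1)$, and let $\mathcal I=\{j:\theta_j=\theta\}$. The performance of a vector $v$ is
$$\rho_i(v)=\sum_{j\in\mathcal I}\frac{\langle\xi_j,v\rangle^2}{n\|v\|^2}.$$

Weights matter only up to scale, so we take them in $\mathcal W=\{w:0\le kw(k)\le1\text{ for all }k\ge1\}$, with $w(0)=0$. Call an eigenvalue $\lambda$ *$\delta$-isolated* if $|\lambda|\ge\delta$ and at most $1/\delta$ eigenvalues lie within $\delta$ of it. The optimal performance is
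$$\rho^\star_\delta=\sup\{\rho_i(v):\ w\in\mathcal W,\ WAv=\lambda v,\ \lambda\text{ is }\delta\text{-isolated}\}.$$

The limit is expressed through a random tree. Its root has a mark with law $\nu$, and every other vertex has an independent mark with law $\alpha\,\nu(d\alpha)$. A vertex with mark $\alpha$ has $\mathrm{Poisson}(\bar d\alpha)$ children. Give conductance $\theta^{2m}$ to the edges between depths $m$ and $m+1$, and let $S$ be the effective conductance from the root to infinity.

**Theorem 2.1 (Asymptotic optimal weights and performance).** *Let*
$$\tau^\star=\theta^{-2}-1,\qquad w^\star(k)=\frac1{k+\tau^\star},\qquad \bar\rho=\mathbb E\,\frac{S}{S+\tau^\star}.$$

*(a) For every $\delta>0$, $\rho^\star_\delta\le\bar\rho+o_P(1)$. Moreover, $\bar\rho>0$ if and only if $d\theta^2>1$.*

*Suppose now that $d\theta^2>1$.*

*(b) Let $\tau^\star<\tau<d-1$. For some $\delta>0$, the $i$th largest eigenvalue of $(D+\tau I)^{-1}A$ is $\delta$-isolated with probability tending to one. The performance of its eigenvector converges in probability to a constant $\rho(\tau)$, and $\rho(\tau)\to\bar\rho$ as $\tau\downarrow\tau^\star$.*

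*(c) For each $k\ge1$ there is a constant $C_k$ such that the following holds for all small $\varepsilon>0$ and all $\delta>0$, with probability tending to one. If $w\in\mathcal W$ has a $\delta$-isolated eigenpair $(\lambda,v)$ with $\rho_i(v)\ge\bar\rho-\varepsilon$, then*
$$\big|(\theta/\lambda)\,w(k)-w^\star(k)\big|\le C_k\sqrt\varepsilon .$$

Thus, as $n\to\infty$ and then $\delta\to0$, the optimal performance converges to $\bar\rho$ and the optimal weights converge to $w^\star$ up to scaling.

**Remark 2.2 (The average degree is not the right regularization).** By (c), any fixed weights not proportional to $w^\star$ lose a constant amount of performance. Stronger components call for less regularization, and different components call for different weights.

**Remark 2.3 (The optimum is approached from above).** At $\tau=\tau^\star$ the informative eigenvalue $\theta$ equals $(1+\tau)^{-1/2}$. The graph has many components that are stars with $k$ leaves, and their eigenvalues $\sqrt{k/((k+\tau)(1+\tau))}$ accumulate at this same point. So $\theta$ is not isolated in the limit, contrary to the prediction in [8]. This is why (b) takes $\tau$ slightly larger.

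**Remark 2.4 (The role of isolation).** Some condition is needed, since an eigenvalue of multiplicity proportional to $n$ does not determine an eigenvector. Lemma 4.1 also gives the bound in (a) for non-isolated eigenvalues bounded away from zero, provided the fraction of eigenvalues within $\delta$ of them vanishes as $n\to\infty$ and then $\delta\to0$.

## 3 Comparison with additional methods

One might hope to gain from weights that depend on larger neighborhoods, or from rescaling the eigenvector. Call a matrix *local* if, for some fixed $R_0$, its $(u,u')$ entry vanishes when $\operatorname{dist}(u,u')>R_0$ and is otherwise determined by the unlabeled $R_0$-neighborhoods of $u$ and $u'$.

**Proposition 3.1 (Local matrices do no better).** *Let $X$ and $Z$ be local matrices of norm at most one on every finite graph, with $X$ symmetric. Uniformly over unit eigenvectors $\hat u$ of $X$ with $\delta$-isolated eigenvalues, $v=Z\hat u$ satisfies*
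$$\frac1n\sum_{j\in\mathcal I}\langle\xi_j,v\rangle^2\le\bar\rho\,\|v\|^2+o_P(1).$$

Without degree correction, $\bar\rho$ lies in a short explicit interval.

**Proposition 3.2 (Explicit bounds).** *If $\alpha\equiv1$ and $d\theta^2>1$, then*
$$1-\frac1{d\theta^2}\;<\;\bar\rho\;\le\;\frac{d}{d-1}\Big(1-\frac1{d\theta^2}\Big).$$

The lower bound is the performance of an equally weighted sum of distant labels, which is the estimator behind the analysis of non-backtracking eigenvectors in [4]. Both propositions are proved in Section 4.2.

## 4 Proof of main result

As in [11], we pass to the limit first and optimize afterwards. Section 4.2 bounds the limiting performance uniformly in the weights, which gives (a) and (c). Section 4.3 computes the limit for regularized weights, and Section 4.4 shows that it approaches the bound. Together these give (b).

### 4.1 Notation and preliminaries

**The limiting tree.** Let $T$ be the tree of Section 2, with root $o$. Give the root a label with law $\pi$, and pass labels along the edges by $P$. Write $\mathcal T$ for the tree with its marks but without labels. Then
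$$\mathbb E[\xi_j(\sigma_x)\xi_{j'}(\sigma_y)\mid\mathcal T]=\mathbf 1_{j=j'}\,\theta_j^{\operatorname{dist}(x,y)}.\tag{4.1}$$
The depth of $x$ is $|x|$, and its parent is $x^-$. The subtree $T_x$ below a vertex $x\ne o$ is a *branch*, and $\mathbb E'$ denotes expectation over a branch. The law of a branch has the bounded density $\alpha_o$ with respect to the law of $T$. Its offspring generating function is $\Psi(x)=\int\alpha e^{\bar d\alpha(x-1)}d\nu$, and $\Psi'(1)=d$.

A *local function* depends on a neighborhood of fixed radius, is continuous in the marks, and is bounded by a polynomial in the size of the neighborhood. The graph converges locally in probability to $T$ [23, Ch. 3], and neighborhood sizes have bounded moments. Hence $n^{-1}\sum_uf(u)\to\mathbb Ef(T)$ in probability for every local function $f$.

**A deterministic bound.** For $\tau>0$ put
$$\ell=1+\tau,\qquad b=\ell^{-1/2},\qquad D_\tau=D+\tau I,\qquad X=D_\tau^{-1/2}AD_\tau^{-1/2},$$
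so that $\|X\|\le1$. Suppose a vertex set $B$ induces at most one cycle per component. Orient its edges so that all out-degrees are at most one, and use $2|f_uf_{u'}|\le b^{-1}f_u^2+bf_{u'}^2$ for each edge $u\to u'$. Since $b^{-1}-b=b\tau$, this gives
$$|f^{\mathsf T}A_Bf|\le b\sum_{u\in B}(\deg_Bu+\tau)f_u^2 .\tag{4.2}$$
So the principal submatrix of $X$ on $B$ has norm at most $b$.

**Green's functions.** Let $M(z)=zD_\tau-A$ and $G=M^{-1}$. On a tree in which $x$ has $k_x$ children, Schur complements give, for $\operatorname{Re}z>b$,
$$t_x=\frac1{z(\tau+k_x+1)-\sum_{y^-=x}t_y},\qquad g=G_{oo}=\frac1{z(\tau+k_o)-\sum_{|y|=1}t_y},\qquad G_{ox}=g\prod_{y\in(o,x]}t_y .\tag{4.3}$$
Here $t_x$ is the limit as $R\to\infty$ of the values obtained by setting $t=0$ at depth $R$. This limit also defines $t$ and $g$ at $z=b$.

By induction, for real $z\ge b$ the limit is increasing, $0<t\le b$, and $0<g\le1/(b\tau)$. Both $t$ and $g$ decrease in $z$ and in $\tau$. For complex $z$ they are analytic and bounded by their values at $\operatorname{Re}z$. At the root of any tree, $t/g=1-zt$.

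Attaching $T_x$ changes one diagonal entry of $M$ by $-t_x$. Therefore
$$\Gamma_x:=G_{ox^-}=\frac{\Gamma_x^0}{1-\beta_xt_x},\qquad|\beta_x|\le b,\tag{4.4}$$
where $\Gamma_x^0$ and $\beta_x$ do not depend on $T_x$. Indeed, $\beta_x$ is the variable $t$ of the tree that hangs from $x^-$ away from $x$.

Put $\gamma_x=1-t_x/b$ and $S=\sum_{|y|=1}\gamma_y$. At $z=b$, (4.3) becomes
$$\gamma=\frac{S}{\ell+S}=btS,\qquad g=\frac1{b(\tau+S)}.\tag{4.5}$$
These are the series and parallel laws for conductances $b^{2m}$. For $\tau=\tau^\star$ we have $b=\theta$, and $S$ is the conductance in Theorem 2.1.

If $db^2>1$, then $S>0$ almost surely on survival, by Lyons' theorem [16]. Otherwise Jensen's inequality gives $\mathbb E'\gamma\le d\,\mathbb E'\gamma/(\ell+d\,\mathbb E'\gamma)$, which forces $S=0$. This proves the second claim in (a).

### 4.2 A bound that is uniform in the weights

The bound rests on the fact that an isolated eigenvector sees only the part of a label that can be predicted linearly from distant labels.

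#### 4.2.1 The best linear predictor

Take $\tau=\tau^\star$ and $z=\theta$, and let $\xi=\xi_j$ with $j\in\mathcal I$. A superscript $(R)$ means that $t=0$ at depth $R$. Define
$$V^{(R)}=\sum_{|x|=R}\Gamma^{(R)}_x\,\xi(\sigma_x).$$
This is the value at $o$ of the solution of $M(\theta)f=0$ on $\{|x|<R\}$ with boundary values $\xi$.

For fixed $y$, the function $x\mapsto\theta^{\operatorname{dist}(x,y)}$ solves $M(\theta)f=0$ at every $x\neq y$. By (4.1), the error $e=\xi(\sigma_o)-V^{(R)}$ therefore satisfies
$$\mathbb E[e\,\xi(\sigma_y)\mid\mathcal T]=0\qquad\text{for all }|y|\ge R.\tag{4.6}$$
So, given $\mathcal T$, $V^{(R)}$ is the projection of $\xi(\sigma_o)$ on the span of $\{\xi(\sigma_y):|y|\ge R\}$.

Recursively, $V^{(R)}=g^{(R)}\sum_{|y|=1}Y^{(R-1)}(T_y)$, where $Y^{(0)}=\xi(\sigma_o)$ and $Y^{(R)}=t^{(R)}\sum_{|y|=1}Y^{(R-1)}(T_y)$. Induction with (4.5) gives $\mathbb E'[Y^{(R)}\mid\mathcal T,\sigma_o]=\gamma^{(R)}\xi(\sigma_o)$. Hence
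$$\rho_R:=\mathbb E(V^{(R)})^2=\mathbb E[\xi V^{(R)}]=\mathbb E\frac{S^{(R)}}{S^{(R)}+\tau^\star}\ \downarrow\ \bar\rho .$$

The projections converge in $L^2$ to a limit $V^\star$, with $\mathbb E(V^{(R)}-V^\star)^2=\rho_R-\bar\rho$. Then $Y^{(R)}=(t^{(R)}/g^{(R)})V^{(R)}$ also converges, and for every $R\ge1$,
$$V^\star=\sum_{|x|=R}\Gamma_xY^\star(T_x),\qquad\mathbb E'[Y^\star\mid\mathcal T,\sigma_o]=\gamma\,\xi(\sigma_o).\tag{4.7}$$
The intersection of the spans does not depend on the root. It is orthogonal to $\sum_xM(\theta)_{ox}\xi(\sigma_x)$, since this variable is orthogonal to $\xi(\sigma_y)$ for all $y\ne o$. Projecting it gives
$$\sum_{x\sim o}V^\star(T,x)=\theta(\deg o+\tau^\star)\,V^\star(T,o).\tag{4.8}$$

#### 4.2.2 The uniform bound

In the graph, define $V_j^{(R)}(u)$ by the same formula when the $R$-neighborhood of $u$ is a tree, and set it to zero otherwise. Put $X_w=W^{1/2}AW^{1/2}$ and $Z=W^{1/2}$, both of norm at most one. For $\lambda\neq0$, the eigenvectors of $WA$ are the vectors $v=Z\hat u$ with $X_w\hat u=\lambda\hat u$.

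**Lemma 4.1 (Uniform bound).** *Fix $R$, $\delta>0$ and $j\in\mathcal I$. Uniformly over $w\in\mathcal W$ and unit eigenvectors $\hat u$ of $X_w$,*
$$\frac1n\big\langle\xi_j-V_j^{(R)},Z\hat u\big\rangle^2\le C_R\,(N/n)^{1/2}+o_P(1),$$
*where $N$ counts the eigenvalues within $\delta$ of the eigenvalue of $\hat u$. The same holds for a fixed pair $X,Z$ as in Proposition 3.1.*

*Proof.* Let $f=Z^{\mathsf T}(\xi_j-V_j^{(R)})$. On $T$, put $c_{ox}=\mathbb E[f(o)f(x)\mid\mathcal T]$. The error at a vertex is a linear combination of labels within distance $R$ of it. So by (4.6), $c_{ox}=0$ when $|x|$ exceeds a constant $R_1$. Local convergence gives, for polynomials $h$,
$$\frac1nf^{\mathsf T}h(X_w)f\to\mathbb E\sum_{|x|\le R_1}c_{ox}\,h(X_w)_{ox},\qquad\frac1n\operatorname{tr}h(X_w)\to\mathbb E\,h(X_w)_{oo}.$$

The convergence is uniform in $w$. Indeed, finitely many neighborhood shapes account for all but an arbitrarily small part of each average, and the contribution of each shape is bounded over $\mathcal W$. By polynomial approximation, the limits hold uniformly over $w$ and over the tent functions $h(x)=(1-|x-\lambda|/\delta)_+$ with $\lambda\in[-1,1]$.

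For such $h$ we have $0\preceq h(X_w)\preceq I$, so $|h(X_w)_{ox}|\le h(X_w)_{oo}^{1/2}$. Also, $\sum_x|c_{ox}|$ is bounded by a polynomial in a neighborhood size. By Cauchy–Schwarz, the first limit is at most $C_R$ times the square root of the second. Center the tent at the eigenvalue of $\hat u$. Then $\langle f,\hat u\rangle^2\le f^{\mathsf T}h(X_w)f$ and $\operatorname{tr}h(X_w)\le N$, which gives the claim. Only locality and the norm bounds were used, so the last assertion follows as well. ∎

By (4.1), the vectors $V_j^{(R)}/\sqrt{n\rho_R}$ for $j\in\mathcal I$ are asymptotically orthonormal. For a $\delta$-isolated eigenvalue, the lemma thus gives
$$\frac1n\sum_{j\in\mathcal I}\langle\xi_j,v\rangle^2=\frac1n\sum_{j\in\mathcal I}\langle V_j^{(R)},v\rangle^2+o_P(1)\le\rho_R\|v\|^2+o_P(1).\tag{4.9}$$
Letting $R\to\infty$ proves Proposition 3.1.

*Proof of (a).* It remains to bound $\|v\|$ from below. By a union bound, with probability tending to one every set of $s$ vertices spans at most $Cs$ edges. Hall's theorem then gives an orientation with out-degrees at most $C$. Since $\sum_u\deg(u)v_u^2\le1$,
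$$\delta\le|\lambda|=|v^{\mathsf T}Av|\le2\sum_{u\to u'}|v_uv_{u'}|\le2\sqrt C\,\|v\|.$$
Now divide (4.9) by $\|v\|^2$ and let $R\to\infty$. ∎

*Proof of (c).* Rescale so that $\|v\|^2=n$, and choose $R$ with $\rho_R\le\bar\rho+\varepsilon$. By (4.9), there is a unit vector $a\in\mathbb R^{\mathcal I}$ with
$$\Big\|v-\rho_R^{-1/2}\sum_ja_jV_j^{(R)}\Big\|^2\le C\varepsilon n.$$
Let $f_k(u)=\mathbf 1_{\deg u=k}\sum_ja_j\xi_j(\sigma_u)$. The eigenvalue equation gives $w(k)\langle Af_k,v\rangle=\lambda\langle f_k,v\rangle$. Both $f_k$ and $Af_k$ are local functions. So local convergence and (4.8) give
$$\tfrac1n\langle f_k,v\rangle=s_k+O(\sqrt\varepsilon),\qquad\tfrac1n\langle Af_k,v\rangle=\theta(k+\tau^\star)s_k+O(\sqrt\varepsilon),$$
where $s_k=\bar\rho^{-1/2}\,\mathbb E[\mathbf 1_{\deg o=k}\,S/(S+\tau^\star)]>0$. The implied constants do not depend on $\delta$. Taking the ratio proves (c). ∎

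*Proof of Proposition 3.2.* Here $T$ has the law of a branch. Jensen's inequality in (4.5) gives $\mathbb ES\le d-\theta^{-2}$, and a second application gives the upper bound.

For the lower bound, consider the martingale $\Sigma_R=(d\theta)^{-R}\sum_{|x|=R}\xi(\sigma_x)$. It satisfies $\mathbb E[\xi\Sigma_R]=1$ and $\mathbb E\Sigma_R^2=1+\mathbb E\Sigma_{R-1}^2/(d\theta^2)$. Its $L^2$ limit $\Sigma$ thus has $1/\mathbb E\Sigma^2=1-1/(d\theta^2)$. By (4.6), $1=\mathbb E[V^\star\Sigma]\le(\bar\rho\,\mathbb E\Sigma^2)^{1/2}$. Equality would make $\Sigma$ proportional to $V^\star$. This is impossible, because $\mathbb E[\xi\Sigma\mid\mathcal T]$ is a nonzero compound Poisson variable, hence unbounded, whereas $\mathbb E[\xi V^\star\mid\mathcal T]\le1$. ∎

### 4.3 Limit of the performance for regularized weights

Throughout this subsection, $0<\tau<d-1$.

#### 4.3.1 A transfer matrix

Let $K$ have generating function $\Psi'/d$, and let $t_1,t_2,\dots$ be independent copies of the variable $t$ of a branch. Define
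$$\chi=\frac1{z(\tau+K+2)-\sum_{m\le K}t_m},\qquad\mathcal L_{kl}(z)=d\binom{k+l}k\,\mathbb E\chi^{k+l+1}\quad(k,l\ge0).$$
Since $|\chi|\le b/(1+b^2)<1/2$, the matrix $\mathcal L(z)$ is Hilbert–Schmidt on $\ell^2$ and analytic for $\operatorname{Re}z>b$.

For an integrable function $Y$ of a branch, put $\mu(Y)=(\mathbb E'[Yt^k])_{k\ge0}$. Seen from a distinguished child $y$, the root has $t=\chi/(1-\chi t_y)$. Expanding in powers of $t_y$ gives
$$\mu\Big(t\sum_{|y|=1}Y(T_y)\Big)=\mathcal L\,\mu(Y).\tag{4.10}$$

**Lemma 4.2 (Spectrum of the transfer matrix).** *For real $z\ge b$, $\mathcal L(z)$ is positive semidefinite. Its top eigenvalue $\Lambda(z)$ is simple and continuous, with $\Lambda(b)=1/b$, $\Lambda(\infty)=0$, and $\Lambda'(z)<0$ for $z>b$. All its other eigenvalues are at most $b$.*

Appendix A gives the proof. For each $j$ with $\theta_j>b$, let $\lambda_j>b$ solve $\theta_j\Lambda(\lambda_j)=1$. This value increases strictly with $\theta_j$. For real $z>b$, the operator $I-\theta_j\mathcal L(z)$ is invertible unless $\theta_j>b$ and $z=\lambda_j$. At that point its inverse has a simple pole, with a residue of rank one.

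#### 4.3.2 Eigenvectors on the tree

The matrix $X$ acts on square-integrable functions of $(T,o)$ by $\mathbf Xf(T,o)=\sum_{x\sim o}X_{ox}f(T,x)$. By the mass transport principle, $\mathbf X$ is self-adjoint with norm at most one. Let $\mathbf D$ be multiplication by $\deg o+\tau$, and put
$$\mathbf G(z)=\mathbf D^{-1/2}(z-\mathbf X)^{-1}\mathbf D^{-1/2},\qquad\mathbf G_h=\mathbf D^{-1/2}h(\mathbf X)\mathbf D^{-1/2}.$$
Let $\mathcal F$ be the span of the functions $\xi_j(\sigma_o)F$, where $F$ is a bounded local function of $\mathcal T$.

**Lemma 4.3 (Eigenvectors of the limit).** *There are functions $V_j$, one for each $\theta_j>b$, such that the $\mathbf D^{1/2}V_j$ are orthonormal eigenvectors of $\mathbf X$ with eigenvalues $\lambda_j$, and the following hold.*

*(i) If $f,f'\in\mathcal F$ and $h$ is continuous with support in $(b,\infty)$, then $\langle f,\mathbf G_hf'\rangle=\sum_jh(\lambda_j)\langle f,V_j\rangle\langle f',V_j\rangle$.*

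*(ii) For $j'\ne j$, $V_j$ is orthogonal to $V_{j'}$ and to every $\xi_{j'}F$. The numbers $\mathbb E[\xi_jV_j]>0$ and $\mathbb EV_j^2$ depend on $j$ only through $\theta_j$.*

*(iii) At $z=\lambda_j$, the function $Y=(1-zt)V_j$ satisfies, for all $R\ge1$,*
$$Y=t\sum_{|y|=1}Y(T_y),\qquad V_j=\sum_{|x|=R}\Gamma_xY(T_x).\tag{4.11}$$

*Proof.* Let $F$ and $F'$ have radius $R$. For large $z$, (4.1) gives
$$\langle\xi_jF,\mathbf G(z)\xi_{j'}F'\rangle=\mathbf 1_{j=j'}\sum_{m\ge0}\theta_j^m\;\mathbb E\sum_{|x|=m}F(T,o)\,G_{ox}(z)\,F'(T,x).$$
Each term is analytic for $\operatorname{Re}z>b$.

For $m\ge2R+1$, cut the path from $o$ to $x$ at depths $R+1$ and $m-R$. The last piece contributes the branch function $Y_{F'}=\sum_{|x|=R}F'(x)\prod_{y\in[o,x]}t_y$, and (4.10) carries it up to depth $R+1$. The function $F$ does not depend on the branches at that depth. So by (4.4), the expectation equals
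$$a_F^{\mathsf T}\mathcal L^{m-2R-1}\mu(Y_{F'}),\qquad(a_F)_k=\mathbb E\Big[F\sum_{|y|=R+1}\Gamma_y^0\beta_y^k\Big].$$
Both vectors are analytic, with entries $O(b^k)$.

Up to an analytic function, the series is therefore $\theta_j^{2R+1}a_F^{\mathsf T}(I-\theta_j\mathcal L)^{-1}\mu(Y_{F'})$. This continues analytically across $(b,\infty)$, apart from a possible simple pole at $\lambda_j$. The residue is a product of a linear functional of $F$ and one of $F'$. It is nonzero for $F=F'=1$, since all the vectors involved are then positive.

By Stieltjes inversion, the spectral measure of $\mathbf D^{-1/2}\xi_jF$ has no mass above $b$ except at $\lambda_j$. The projections of these vectors on that eigenspace span a single line. Define $V_j$ by normalizing $\lim_{z\downarrow\lambda_j}(z-\lambda_j)\mathbf G(z)\xi_j$. This proves (i). The function $V_j$ is a limit of linear combinations of the $\xi_j(\sigma_x)$, with coefficients depending only on $\mathcal T$ and $\theta_j$. So (ii) follows from (4.1).

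For large $z$, (4.3) shows that $u=\mathbf G(z)\xi_j$ satisfies
$$u(T)=g\Big(\xi_j(\sigma_o)+\sum_{|y|=1}(1-zt_y)\,u(T_y)\Big).$$
Both sides are analytic $L^2$-valued functions of $z>\lambda_j$, so the identity holds there. Multiplying by $z-\lambda_j$ and letting $z\downarrow\lambda_j$ gives $V_j=g\sum_{|y|=1}Y(T_y)$. Since $(1-zt)g=t$, iteration gives (4.11). ∎

#### 4.3.3 Returning to the graph

To identify the eigenvector used by the algorithm, we must exclude other eigenvalues above $b$. Appendix B proves the following.

**Lemma 4.4 (No other outliers).** *If $h\ge0$ is smooth with compact support in $(b,\infty)$, then $\limsup_n\mathbb E\operatorname{tr}h(X)\le\sum_{j:\theta_j>b}h(\lambda_j)$.*

Approximate each $\mathbf D^{1/2}V_j$ in $L^2$ by bounded local functions. Evaluated on the graph, these give nearly orthonormal approximate eigenvectors of $X$. So, with probability tending to one, $X$ has an eigenvalue near each $\lambda_j$, counted with multiplicity. Apply Lemma 4.4 with $h=1$ on $[b+\varepsilon,1]$. By Markov's inequality, with probability tending to one there are no further eigenvalues above $b+\varepsilon$.

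Now let $\tau>\tau^\star$, so that $\theta>b$. The $i$th largest eigenvalue then converges to $\lambda_i$ and is isolated. Its eigenvector for $D_\tau^{-1}A$ is asymptotically in the span of the approximations of $V_j$ for $j\in\mathcal I$. By Lemma 4.3(ii), its performance converges in probability to
$$\rho(\tau)=\frac{\mathbb E[\xi_iV_i]^2}{\mathbb EV_i^2}.$$

### 4.4 Optimization of the limit

Part (a) gives $\rho(\tau)\le\bar\rho$, so the next lemma completes the proof of Theorem 2.1.

**Lemma 4.5 (The bound is approached).** *If $d\theta^2>1$, then $\liminf_{\tau\downarrow\tau^\star}\rho(\tau)\ge\bar\rho$.*

Write $\lambda=\lambda_i$, $\xi=\xi_i$ and $V=V_i$. A star denotes a value at $(z,\tau)=(\theta,\tau^\star)$. Keep $\tau\le\tau_1$ for a fixed $\tau_1<d-1$. The entries of $\mathcal L$ decrease in $\tau$ and $\Lambda^\star=1/\theta$, so $b<\lambda\le\theta$.

*Step 1: a contraction estimate.* For real $z\ge b$, (4.3) gives $1/t\ge b^{-1}+bS$. Hence
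$$\gamma(1-\gamma)=\frac{t^2}{b^2}\Big(\frac bt-1\Big)\ge t^2S.$$
In a branch, put $\Pi_x=\prod_{y\in[o,x)}t_y$. Iterating the inequality gives $\sum_x\Pi_x^2\gamma_x^2\le\gamma_o\le1$. As in (4.4), $\Pi_x^0\le\Pi_x\le\Pi_x^0/(1-b^2)$, where $\Pi_x^0$ does not depend on $T_x$. Put $\eta_R=(1-b^2)^{-2}\,\mathbb E'\sum_{|x|=R}(\Pi_x^0)^2$. Then, for every function $F\ge0$ of a branch,
$$\mathbb E'\sum_{|x|=R}\Pi_x^2F(T_x)\le\eta_R\,\mathbb E'F,\qquad\sum_{R\ge0}\eta_R\le\frac1{(1-b^2)^2\,\mathbb E'\gamma^2}\le C.\tag{4.12}$$
The constant is uniform, because $\gamma$ is at least its value at $(b(\tau_1),\tau_1)$, which is not identically zero.

*Step 2: continuity of $t$.* Let $\Delta=\gamma^\star-\gamma\ge0$, with $\gamma$ evaluated at $(b,\tau)$. By (4.5),
$$\Delta_o\le(\tau-\tau^\star)+t_o^2\sum_{|y|=1}\Delta_y .$$
Iterating and using (4.12) gives $\mathbb E'\Delta\le C(\tau-\tau^\star)$. So $t(b,\tau)\to t^\star$ in $L^1$. Also $t(\theta,\tau)\uparrow t^\star$, by exchanging two increasing limits. Since $t(\lambda,\tau)$ lies between these two variables, it converges to $t^\star$ too. Consequently $\mathcal L(\lambda)\to\mathcal L^\star$ in Hilbert–Schmidt norm, and $\eta_R\to\eta_R^\star$ for each $R$.

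*Step 3: first moments.* By Lemma 4.3(ii), there is a signed measure $\mu$ on $[0,b]$ such that $\mathbb E'[Yf(t)\mid\sigma_o]=\xi(\sigma_o)\int f\,d\mu$ for bounded $f$. By (4.10) and (4.11), its moment sequence is fixed by $\theta\mathcal L(\lambda)$. It is thus a multiple of the Perron vector, and a nonzero one because $\mathbb E[\xi V]>0$.

The moment sequences of positive measures on $[0,b]$ form a closed cone preserved by $\mathcal L$, so this cone contains the Perron vector. We may therefore rescale $V$ so that $\mu$ is positive with mass $\mathbb E'\gamma^\star$.

Let $\mu^\star(\cdot)=\mathbb E'[\gamma^\star;\,t^\star\in\cdot\,]$, which is the corresponding measure for $Y^\star$ by (4.7). By (4.5) and (4.10), its moments form the Perron vector of $\mathcal L^\star$. The top eigenvalue is simple, so Step 2 implies that $\mu\to\mu^\star$ weakly. Taking $R=1$ in (4.11) and (4.7) now gives $\mathbb E[\xi V]\to\mathbb E[\xi V^\star]=\bar\rho$.

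*Step 4: second moments.* Square (4.11). By (4.12), the diagonal terms contribute at most $C\eta_{R-1}\mathbb E'Y^2\le C\eta_{R-1}\mathbb EV^2$. The off-diagonal terms contribute
$$O_R=\mathbb E\sum_{\substack{x\ne x'\\|x|=|x'|=R}}\theta^{\operatorname{dist}(x,x')}\iint\Gamma_x\Gamma_{x'}\;\mu(dt_x)\,\mu(dt_{x'}).$$
The integrand is bounded and continuous in $z$, $\tau$ and the values of $t$ at depth $R$. So $O_R\to O_R^\star$. By (4.7), $O_R^\star$ is the off-diagonal part of $\mathbb E(V^\star)^2$, so it is at most $\bar\rho$. For large $R$ we obtain
$$\limsup_{\tau\downarrow\tau^\star}\mathbb EV^2\le\frac{\bar\rho}{1-C\eta_{R-1}^\star}.$$
Letting $R\to\infty$ and combining with Step 3 proves the lemma. ∎

## 5 When the signal strength is unknown

The weights require only $\theta$, and a consistent estimate is enough.

**Proposition 5.1 (Estimated weights).** *Suppose that $d\theta^2>1$ and $\hat\theta\to\theta$ in probability. Let $\hat\tau=\hat\theta^{-2}-1+\varepsilon_n$. If $\varepsilon_n\downarrow0$ slowly enough, the performance of the $i$th leading eigenvector of $(D+\hat\tau I)^{-1}A$ converges in probability to $\bar\rho$.*

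*Proof.* The matrix $X$ is locally Lipschitz in $\tau>0$ in operator norm, uniformly over graphs. For a fixed small $\varepsilon$ in place of $\varepsilon_n$, the spectral gap from Section 4.3.3 and the Davis–Kahan theorem show that the performance converges to $\rho(\tau^\star+\varepsilon)$. Theorem 2.1(b) and a diagonal argument finish the proof. ∎

For example, in the settings of [4, 10] the non-backtracking matrix has outliers converging to $d$ and $d\theta$. Their ratio is a consistent estimate of $\theta$.

## 6 Conclusion

For sparse block models, the best degree weighting is the regularized one with $\tau=\theta^{-2}-1$. Its eigenvector asymptotically performs as well as the best linear predictor of a label from distant labels. That predictor also limits the isolated eigenvectors of every bounded local symmetric matrix.

Several questions remain. We measured squared correlation, and we do not know whether the same weights minimize the misclassification rate at bounded degree. We treated assortative components and bounded marks, and heavy-tailed marks would need new estimates. It would also be useful to know how quickly $\tau$ may approach $\tau^\star$ as $n$ grows.

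## Appendix A. Proof of Lemma 4.2

Since $\chi^{m+1}=\int_0^\infty s^me^{-s/\chi}\,ds/m!$, we have
$$\mathcal L_{kl}=\int_0^\infty\frac{s^k}{k!}\frac{s^l}{l!}\,\varpi(s)\,ds,\qquad\varpi(s)=d\,\mathbb Ee^{-s/\chi}.$$
So $\mathcal L$ is a Gram matrix, and it decreases with $z$ in the semidefinite order. Its entries are positive with strictly negative derivatives, and they are continuous at $z=b$ by monotone convergence. Perron–Frobenius theory gives simplicity and $\Lambda'<0$. The bound $\chi\le1/(z(\tau+2))$ gives $\Lambda(\infty)=0$. It remains to show that at $z=b$ the top eigenvalue is $1/b$ and the others are at most $b$.

**An equivalent operator.** Put $\mathcal B(x)=\sum_kx^k/k!^2$. The nonzero spectrum of $\mathcal L$ is that of the kernel $\mathcal B(ss')$ on $L^2(\varpi)$. Let $\phi(s)=\mathbb E'e^{-s\gamma}$, so that $\varpi(s/b)=e^{-(\ell+1)s}\Psi'(\phi(s))$. After rescaling $s$ and conjugating by $e^s$, the operator becomes
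$$\mathcal Kf=b\,\mathcal J[\Psi'(\phi)f],\qquad\mathcal Jf(s)=\ell\int_0^\infty e^{-s-\ell s'}\mathcal B(\ell ss')f(s')\,ds'.$$
It is self-adjoint for the finite measure $e^{-\tau s}\Psi'(\phi(s))\,ds$.

Termwise integration shows that $\mathcal J$ maps $e^{-Ss}$ to $(1-\gamma)e^{-\gamma s}$, where $\gamma=S/(\ell+S)$. For a branch, $\mathbb E'e^{-sS}=\Psi(\phi(s))$ and $S(1-\gamma)=\ell\gamma$. Put $m=-\phi'$, which is positive and decreasing because $\gamma\not\equiv0$. Averaging over $S$ gives
$$\mathcal J1=1,\qquad\mathcal J[\Psi(\phi)]=\phi-m,\qquad\mathcal J[\Psi'(\phi)m]=\ell m.$$
Thus $\mathcal Km=m/b$, and $Qf=b\,\mathcal K(mf)/m$ is a reversible Markov operator. In particular, $\Lambda(b)=1/b$.

**The gap.** By the Cauchy–Binet formula, the kernel $\mathcal B(\ell ss')$ has nonnegative $2\times2$ minors. So $Q$ has monotone likelihood ratios, and it preserves nondecreasing functions.

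Let $u=(1-\Psi(\phi))/\Psi'(\phi)$ and $U=u/m$. The function $u$ is bounded because $\Psi'(0)>0$, so $U$ is square-integrable under the stationary law of $Q$. The identities above give $\mathcal Ku=b(1-\phi+m)$, and hence
$$U-b^{-2}QU=\frac{u-(1-\phi)}m-1.$$
The function $x\mapsto(1-\Psi(x))/\Psi'(x)-(1-x)$ vanishes at $x=1$ and has derivative $-(1-\Psi)\Psi''/\Psi'^2\le0$. So $u-(1-\phi)$ is nonnegative and nondecreasing in $s$. It follows that $U$ is strictly increasing and that $b^2U-QU$ is nondecreasing.

Suppose that $U\pm f$ are both nondecreasing. Then so are $QU\pm Qf$, and therefore so are $b^2U\pm Qf$. Iterating gives $\operatorname{Var}(Q^pf)\le b^{4p}\operatorname{Var}U$. Such functions $f$ span a dense subspace, so $Q$ has norm at most $b^2$ on mean-zero functions. The other eigenvalues of $\mathcal L(b)$ are thus at most $b^2/b=b$. ∎

## Appendix B. Proof of Lemma 4.4

Write $\mathrm{plog}$ for any quantity bounded by a power of $\log n$. For $U\subseteq[n]$, let $X_U$ be the matrix $X$ of the graph induced on $U$, with degrees recomputed. We consider only sets $U$ that omit at most $\mathrm{plog}$ vertices. Every sequence of such graphs has local limit $T$, so the estimates below are uniform in $U$.

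Fix $b<z_0<z_1<\min\operatorname{supp}h$. Put $a(U)=\mathbb E\operatorname{tr}h(X_U)$ and $H=\sum_jh(\lambda_j)$. Let $N(U)$ be the expected number of eigenvalues of $X_U$ above $z_0$. For fixed $R$ and $\varepsilon>0$, we will show that
$$a(U)\le H+C_R\varepsilon+o(1)+(\kappa_R+C_R\varepsilon)\max_{U'}a(U')+C_Rn^{-c/2}\max_{U'}N(U').\tag{B.1}$$
Here $U'$ ranges over subsets of $U$ with at most $(\log n)^{R+1}$ vertices removed, and $\kappa_R\to0$. The exponent $c>0$ depends only on a lower bound for $z_0-b$. We bound each diagonal entry $h(X_U)_{oo}$, and drop $U$ from the notation.

### B.1 Atypical neighborhoods

Counting subgraphs shows that the ball of radius $r$ about $o$ contains a cycle with probability at most $C^r/n$. It contains two cycles with probability at most $C^r/n^2$. Take $L=\lfloor c_0\log n\rfloor$ with $c_0$ small. Outside an event of probability $O(n^{-3/2})$, the ball of radius $3L$ has at most one cycle and all degrees are at most $\log n$.

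In that case (4.2) gives $\|X^Le_u\|\le b^L$ for every $u$ within distance $L$ of $o$. The same is true in any induced subgraph containing $u$. In each of these graphs, the spectral measure of $e_u$ therefore satisfies
$$\text{mass of }\{|x|>z_0\}\le(b/z_0)^{2L}\le n^{-c}.\tag{B.2}$$

Choose $L'=\lfloor c'\log n\rfloor\le L$ with $c'$ so small that $C^{2L'}$ and $b^{-L'}$ are at most $n^{c/2}$. Let $\mathcal E$ be the event that, in addition, the ball of radius $2L'$ is a tree. By (B.2),
$$\mathbb E[h(X)_{oo};\mathcal E^c]=O(n^{-3/2}+n^{-c}\,n^{-1+c/2})=o(1/n).$$

### B.2 Removing a ball

Work on $\mathcal E$. Let $B$ be the ball of radius $R-1$ about $o$, and let $x_1,\dots,x_m$ be the vertices at distance $R$. Delete $B$, and mark objects of the remaining graph with a prime. Let $(\lambda'_p,v'_p)$ be the eigenpairs of $D_\tau'^{-1}A'$, orthonormal with respect to $D'_\tau$.

The boundary block of $G'(z)$ is
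$$\mathsf G'=\Big(\sum_p\frac{v'_p(x_s)v'_p(x_{s'})}{z-\lambda'_p}\Big)_{s,s'}=\mathsf G_0+\Delta,$$
where $\Delta$ collects the terms with $\lambda'_p>z_0$. Put $\delta=\sum_{\lambda_p'>z_0}\sum_sv'_p(x_s)^2$. Then $\|\Delta\|\le\delta/|\operatorname{Im}z|$, and $\delta\le\mathrm{plog}\cdot n^{-c}$ by (B.2). Below, $z$ is bounded and $\operatorname{Re}z\ge z_1$.

Let $M_B$ be the principal submatrix of $M(z)$ on $B$, and let $E$ be the adjacency matrix between $B$ and the boundary. Put $\beta=E^{\mathsf T}M_B^{-1}e_o$ and $J=zI-E^{\mathsf T}M_B^{-1}E$. By (4.2), these are analytic with norm $\mathrm{plog}$. Block inversion gives
$$G_{oo}=(M_B^{-1})_{oo}+\beta^{\mathsf T}\mathsf N\,\mathsf G'\beta,\qquad\mathsf N:=(I+\mathsf G'J)^{-1}=I-\mathsf GJ,\tag{B.3}$$
where $\mathsf G$ is the boundary block of $G$. Hence $\|\mathsf N\|\le\mathrm{plog}/|\operatorname{Im}z|$.

Let $\mathsf G_1$ be the diagonal matrix of root Green's functions of the trees below the $x_s$, each restricted to depth $L'$. Compare $\mathsf G_0$ and $\mathsf G_1$ with their common Neumann series of length $L'$. By (4.2) and (B.2), the entries of $\mathsf G_0-\mathsf G_1$ are
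$$O\big((z_0/z_1)^{L'}+b^{-L'}n^{-c}\big),$$
which is a negative power of $n$. Applying (B.3) to the restricted tree and using (4.2) shows that $(I+\mathsf G_1J)^{-1}$ has norm $\mathrm{plog}$. So $\mathsf N_0=(I+\mathsf G_0J)^{-1}$ is analytic with norm $\mathrm{plog}$.

The identities $\mathsf N\mathsf G'-\mathsf N_0\mathsf G_0=\mathsf N\Delta\mathsf N_0^{\mathsf T}$ and $\mathsf N=\mathsf N_0-\mathsf N_0\Delta J\mathsf N$ now give
$$G_{oo}=(\text{analytic})+\tilde\omega^{\mathsf T}\Delta\,\tilde\omega+O\big(\mathrm{plog}\cdot\delta^2/|\operatorname{Im}z|^3\big),\qquad\tilde\omega=\mathsf N_0^{\mathsf T}\beta .$$
Apply the Helffer–Sjöstrand formula, with an extension of $h$ whose $\bar\partial$-derivative is $O(|\operatorname{Im}z|^3)$. The analytic term drops out, leaving
$$h(X)_{oo}=(\deg o+\tau)\sum_ph(\lambda'_p)\Big(\sum_s\tilde\omega_s(\lambda'_p)\,v'_p(x_s)\Big)^2+O(n^{-c/2}\delta).\tag{B.4}$$

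Replacing $\mathsf G_0$ by $\mathsf G_1$ changes $\tilde\omega_s$ by $o(1)$. It turns $\tilde\omega_s$ into the coefficient $\omega_s=\Gamma_{x_s}(1-zt_{x_s})$ of (4.11), computed on the restricted tree. This coefficient depends only on $z$, the shape of the first $R$ generations, and the boundary values $t_{x_s}\in[0,b]$. It is bounded, and Lipschitz in these values with a constant polynomial in $|B|+m$.

The functions $z\mapsto t(z)$ on $[z_1,1]$ are equicontinuous. By the Neumann series, a fixed-radius neighborhood determines them up to a uniformly small error. So we can assign to each vertex $x$ of the remaining graph a function $\bar t_x$ from a fixed finite set, using only an unlabeled neighborhood of fixed radius, so that $|\bar t_{x_s}-t_{x_s}|\le\varepsilon$ on $\mathcal E$. Let $\bar\omega_s$ be computed from these values. The square in (B.4) is then at most
$$\Big(\sum_s\bar\omega_sv'_p(x_s)\Big)^2+\varepsilon\operatorname{poly}(|B|+m)\sum_sv'_p(x_s)^2.\tag{B.5}$$

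### B.3 Averaging over the boundary

Condition on $B$, on its edges, and on the number of edges leaving each of its vertices. The remaining graph is then the random graph induced on $U'=U\setminus B$, and it is independent of the endpoints of the leaving edges.

On distinct tuples, these endpoints have density $1+o(1)$ relative to independent sampling, in which a child of $y$ equals $x$ with probability proportional to $\alpha_x\Omega_{\sigma_y\sigma_x}$. The bound (B.5) is nonnegative. We may therefore sample independently and drop the rest of the event $\mathcal E$.

**Error terms.** Each $x_s$ equals a given vertex with probability at most $C/n$, so the average of $v'_p(x_s)^2$ is at most $C/n$. Summed over $o$, the error in (B.4) contributes at most $C_Rn^{-c/2}\max N(U')$. The second term of (B.5) contributes at most $C_R\varepsilon\max a(U')$.

**Diagonal terms.** We have $0\le\bar\omega_s\le\Gamma^+_s$, where $\Gamma^+_s$ is $\Gamma_{x_s}$ computed with all boundary values equal to $b$. These boundary values add $b$ to the diagonal of $A_B$ for each leaving edge. By (4.2), the normalized matrix still has norm at most $b$. Only powers of order at least $R-1$ in its Neumann series reach depth $R-1$, so
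$$(\deg o+\tau)\sum_s(\Gamma_s^+)^2\le C(b/z_1)^{2R}.$$
The diagonal terms thus contribute at most $\kappa_R\max a(U')$, with $\kappa_R=C(b/z_1)^{2R}$.

**Off-diagonal terms.** Fix the labeled shape of the first $R$ generations. Consider the finitely many vectors $f(x)=\alpha_x\mathbf 1\{(\sigma_x,\bar t_x)=\text{a given value}\}$, each of which belongs to $\mathcal F$. The average of the terms with $s\ne s'$ is a finite sum of expressions
$$n^{-2}f^{\mathsf T}D_\tau'^{-1/2}(hh_1)(X')D_\tau'^{-1/2}f',$$
where $h_1$ is continuous. The coefficients are bounded functions of the convergent empirical averages of the vectors $f$. The whole average is at most $\operatorname{poly}(|B|+m)/n$ in absolute value.

Local convergence, dominated convergence and Lemma 4.3(i) therefore apply. The factor $\alpha_x$ turns the law of $T$ into the law of a branch. Summed over $o$, these terms converge to
$$\sum_jh(\lambda_j)\;\mathbb E\Big[(\deg o+\tau)\sum_{\substack{x\ne x'\\|x|=|x'|=R}}\bar\omega_x\bar\omega_{x'}V_j(T_x)V_j(T_{x'})\Big],$$
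with $\bar\omega$ evaluated at $\lambda_j$. Replacing $\bar\omega$ by $\omega$ costs at most $C_R\varepsilon$. By (4.11), the expectation is then the off-diagonal part of $\mathbb E[(\deg o+\tau)V_j^2]=1$, so it is at most one. This proves (B.1).

### B.4 Iteration

Choose $R$ and then $\varepsilon$ so that $\kappa:=\kappa_R+C_R\varepsilon<1/2$. Iterate (B.1) $\lceil\log^2n\rceil$ times and use the trivial bound $a\le Cn$. This removes only $\mathrm{plog}$ vertices, and gives
$$a(U)\le\frac{H+C_R\varepsilon}{1-\kappa}+o(1)+C_Rn^{-c/2}\max_{U'}N(U').\tag{B.6}$$

Apply (B.6) to smooth functions equal to one from a given threshold up to $1$. If the expected number of eigenvalues above $z_0$ is $O(n^s)$ for all the sets considered, then the expected number above any larger threshold is $O(1+n^{s-c/2})$. Start from $s=1$, and take $\lceil2/c\rceil$ steps through increasing thresholds below $\min\operatorname{supp}h$. This shows that $N(U')=O(1)$ for a suitable $z_0$.

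The last term of (B.6) then vanishes in the limit. Letting $n\to\infty$, then $\varepsilon\to0$, and then $R\to\infty$ gives $\limsup_na([n])\le H$. ∎
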